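\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The integer torsion in a local cohomology module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singh showed that the module $H^3_{(x,y,z)}(R)$, where $R$ is the hypersurface
$\ZZ[u,v,w,x,y,z]/(ux+vy+wz)$, has $p$-torsion for every prime integer $p$. We
determine this module completely as a multi-graded abelian group, by a closed
formula for the invariant factors of each component. A special case is the
Smith normal form of the binomial matrices that count plane partitions in a
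box. For the hypersurfaces defined by $u_1x_1+\dots+u_nx_n$, we find the exact
exponent of the torsion in each degree.
\end{abstract}

\maketitle

Huneke \cite[Problem 4]{Hu} asked whether local cohomology modules of finitely
generated modules have finitely many associated primes. The first
counterexample is due to Singh \cite[\S 4]{Si}: if
$$
R=\ZZ[u,v,w,x,y,z]/(ux+vy+wz) \qquad\text{and}\qquad {\mathfrak a}=(x,y,z)R,
$$
then $H=H^3_{\mathfrak a}(R)$ has an element of order $p$ for each prime integer
$p$. There are now counterexamples over fields \cite{Ka, SS} and over ramified
regular local rings \cite{Ma}, and also modules whose support is not closed
\cite{BM}. There are none among the modules $H^i_I(A)$ with $A$ smooth over
$\ZZ$, \cite{BBLSZ}. In this paper we return to the original example and ask
what the abelian group $H$ is.

Chan \cite{Ch} proved that every finitely generated abelian group embeds in a
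graded component of $H$. The multi-graded components of $H$ are the graded
pieces of the rings $\ZZ[X,Y]/(X^a,Y^b,(X+Y)^c)$, and a good deal is known about
these. Their dimensions modulo $p$, and hence the number of cyclic summands of
$p$-power order, are given by Han's theorem \cite{Han, Mo}. In the middle degree
their order is a number of plane partitions \cite{LZ}, and Chen, Guo, Jin and
Liu \cite{CGJL} related the Smith normal forms in different degrees to one
another. The components are also weight spaces in the cohomology of line bundles
on the flag scheme of $SL_3$; see \cite{Do} for fields and \cite{Li} for $\ZZ$.

These results do not give the orders of the cyclic summands. In the middle
degree, finding them is Propp's problem on the cokernel of the Carlitz matrix,
\cite[Problem 5]{Pr}. Kuperberg \cite{Ku} conjectured that a one-parameter
deformation of this matrix has a Smith normal form with squarefree entries,
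which predicts the answer. We know of no earlier proof of this prediction.

Theorem \ref{main} gives the orders of all the cyclic summands, in every degree
and for every prime integer. Its proof occupies Sections \ref{grading}--\ref{factors}.
In Section \ref{more} we obtain an optimal bound on the torsion for the
analogous quadrics in any number of variables.

\section{The torsion subgroups}

We give $R$ the following $\ZZ^4$-grading:
\begin{align*}
u&: (1,0,0,1) & x&: (-1,0,0,0) \\
v&: (0,1,0,1) & y&: (0,-1,0,0) \\
w&: (0,0,1,1) & z&: (0,0,-1,0)
\end{align*}
For integers $a,b,c\ge0$ and $d$, set
$$
\alpha=\frac{b+c-a}{2},\qquad \beta=\frac{a+c-b}{2},\qquad
\gamma=\frac{a+b-c}{2},\qquad \sigma=\alpha+\beta+\gamma,
$$
and $\tau=|d+1-\sigma|$. These five numbers are congruent modulo $\ZZ$. We call
$(a,b,c)$ \emph{admissible} if $\alpha,\beta,\gamma\ge0$. For an integer
$m\ge2$, let $\epsilon_m$ be the least of the distances from
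$\alpha,\beta,\gamma,\sigma$ to $m\ZZ$. Define
$$
\rho_m=\begin{cases}
\epsilon_m & \text{if $(a,b,c)$ is admissible and }
\lfloor\frac{\sigma}{m}\rfloor=\lfloor\frac{\alpha}{m}\rfloor
+\lfloor\frac{\beta}{m}\rfloor+\lfloor\frac{\gamma}{m}\rfloor+1,\\
0 & \text{otherwise.}
\end{cases}
$$
Note that $\rho_m=0$ for $m\ge\sigma$. We write $\xi_+$ for $\max\{\xi,0\}$, and
set $\nu=\xi_+$ where $\xi$ is the coefficient of $T^d$ in
$(1-T^a)(1-T^b)(1-T^c)/(1-T)^2$.

\begin{theorem}\label{main}
The component $H_{(a,b,c,d)}$ is zero unless $a,b,c\ge1$, in which case
$$
H_{(a,b,c,d)}\ \cong\ \ZZ^\nu\oplus\ZZ/N_1\oplus\ZZ/N_2\oplus\cdots,
\qquad\text{where}\qquad
N_j=\prod_{p\ \mathrm{prime}}p^{\,\#\{e\ge1\,:\ \rho_{p^e}\ge\tau+j\}}.
$$
\end{theorem}

\begin{remark}
Consider the degree $(q,q,q,q)$ with $q=p^e$. Here $\tau=q/2-1$ and
$\rho_q=q/2$, while $\rho_m<q/2$ for $m\ne q$. The torsion subgroup is therefore
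$\ZZ/p$. For $q=p$ it is generated by the element constructed in \cite{Si}.

In degree $(6,6,6,8)$ we have $\tau=0$. The nonzero values of $\rho_m$ at prime
powers are $\rho_2=\rho_5=\rho_8=1$ and $\rho_7=2$, so the component is
$\ZZ/140\oplus\ZZ/7$.
\end{remark}

\begin{remark}
If $\alpha,\beta,\gamma$ are positive integers and $\tau=0$, the proof of Lemma
\ref{det} shows that the component is the cokernel of the Carlitz matrix
$$
\left(\binom{\alpha+\beta}{\alpha+i-j}\right)_{1\le i,j\le\gamma},
$$
whose determinant counts the plane partitions in an
$\alpha\times\beta\times\gamma$ box. Thus $N_1,N_2,\dots$ are the invariant
factors that Propp asked for.
\end{remark}

\section{The multi-grading}\label{grading}

The module $H$ is the cokernel of multiplication by $ux+vy+wz$ on
$H^3_{(x,y,z)}(\ZZ[u,v,w,x,y,z])$. The latter has a $\ZZ$-basis consisting of the
classes
$$
\left[\frac{(ux)^i(vy)^j(wz)^k}{x^ay^bz^c}\right],\qquad
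0\le i<a,\quad 0\le j<b,\quad 0\le k<c,
$$
and the displayed class has degree $(a,b,c,i+j+k)$. Writing $X,Y,Z$ for
$ux,vy,wz$ and eliminating $Z$, we get
$$
H_{(a,b,c,d)}\ \cong\ \big[\ZZ[X,Y]/(X^a,\ Y^b,\ (X+Y)^c)\big]_d
\qquad\text{for } a,b,c\ge1,
$$
and all other components are zero.

As in \cite{Ku}, we introduce a parameter. Let $\Lambda=\ZZ[t,t^{-1}]$, and put
$$
f_c=\prod_{i=0}^{c-1}(X+t^iY),\qquad Q=\Lambda[X,Y]/(X^a,Y^b,f_c).
$$
With $\Phi_m$ denoting the $m$\,th cyclotomic polynomial, let
$$
P_j=\prod_{m\ge2,\ \rho_m\ge\tau+j}\Phi_m(t)\quad(j\ge1),\qquad
D_j=\prod_{i>j}P_i=\prod_{m\ge2}\Phi_m(t)^{(\rho_m-\tau-j)_+}\quad(j\ge0).
$$

\begin{theorem}\label{fitting}
For $a,b,c\ge1$, the $\Lambda$-modules
$$
Q_d\qquad\text{and}\qquad\Lambda^\nu\oplus\Lambda/P_1\oplus\Lambda/P_2\oplus\cdots
$$
have the same Fitting ideals. Hence they become isomorphic after base change to
any principal ideal domain.
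\end{theorem}

Theorem \ref{main} follows on setting $t=1$: for $m\ge2$, the value $\Phi_m(1)$
is $p$ if $m$ is a power of the prime integer $p$, and is $1$ if $m$ is not a
prime power.

We make two reductions. Suppose first that $(a,b,c)$ is not admissible. Any two
of the forms $X^a,Y^b,f_c$ define a $\Lambda$-free quotient of $\Lambda[X,Y]$;
if their degrees are $i$ and $j$, its Hilbert series is
$(1-T^i)(1-T^j)/(1-T)^2$. The form of largest degree has degree greater than the
sum of the other two degrees, so it is redundant. It follows that $Q_d$ is free
of rank $\nu$, as claimed.

For admissible triples we shall prove that
\begin{equation}\label{goal}
\Fitt_j(Q_d)=D_j\Lambda\qquad\text{for all $j\ge0$, whenever } d+1\ge\sigma.
\end{equation}
This suffices. To see why, let $C=\Lambda[X,Y]/(X^a,Y^b)$, let $n_d$ be the rank
of $C_d$, and let $M_d$ be the matrix of $f_c\colon C_{d-c}\to C_d$. Then $M_d$
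presents $Q_d$, and $\nu=(n_d-n_{d-c})_+$. If $d+1\ge\sigma$, then \eqref{goal}
shows that $M_d$ has rank $n_d$, so $\nu=0$ and the theorem holds.

If $d+1<\sigma$, put $d'=2\sigma-2-d$, which has the same value of $\tau$. The
perfect pairings $C_i\times C_{a+b-2-i}\to C_{a+b-2}$ identify $M_d$ with the
transpose of $M_{d'}$. Hence $M_d$ has rank $n_{d-c}$, and its minors of size
$n_{d-c}-j$ generate $D_j\Lambda$. This is the assertion of the theorem for $d$.

Until the end of Section \ref{factors} we assume that $d+1\ge\sigma$, so that
$\tau=d+1-\sigma$. We allow $a$, $b$ and $c$ to be zero.

\section{The syzygy bundle}

For a $\Lambda$-algebra $B$, define $\cE$ on $\PP^1_B$ by the exact sequence
$$
0\to\cE\to\cO(-a)\oplus\cO(-b)\oplus\cO(-c)
\xrightarrow{\ (X^a,\,Y^b,\,f_c)\ }\cO\to0.
$$
It is a vector bundle of rank two and degree $-2\sigma$. If $(a,b,c)$ is
admissible, then $d-a\ge\alpha-1\ge-1$, and likewise for $b$ and $c$. Therefore
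\begin{equation}\label{h1}
H^1(\cE(d))\cong Q_d\otimes_\Lambda B\qquad\text{for admissible triples.}
\end{equation}
Over a field, any bundle ${\mathcal F}$ of this rank and degree has the form
$\cO(-\sigma+r)\oplus\cO(-\sigma-r)$ with $0\le r\in\sigma+\ZZ$, and then
\begin{equation}\label{field}
\dim H^1({\mathcal F}(d))=(r-\tau)_+.
\end{equation}

Over a discrete valuation ring the number $r$ is replaced by a sequence. We
construct it with the elementary modifications of Langton \cite{La}. Part (1)
below is a form of the comparison between degrees in \cite{CGJL}, and the case
$k=1$ of part (2) is familiar from the study of syzygy gaps \cite{Han, Mo}.

\begin{lemma}\label{langton}
Let $B=V$ be a discrete valuation ring with uniformizer $\pi$.
\begin{enumerate}
\item For each triple $(a,b,c)$ there is a sequence $r_1\ge r_2\ge\dots\ge0$ in
$\sigma+\ZZ$ such that, for all $k\ge1$ and all $d\ge\sigma-1$,
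$$
\dim_{V/\pi}\frac{\pi^{k-1}H^1(\cE(d))}{\pi^kH^1(\cE(d))}=(r_k-\tau)_+.
$$
\item If $a$ is replaced by $a+1$, then each $r_k$ changes by at most $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\overline\cO$ for the structure sheaf of the closed fiber, and set
$\cE_1=\cE$. Given $\cE_k$, choose an isomorphism
$$
\cE_k/\pi\cE_k\cong\overline\cO(-\sigma+r_k)\oplus\overline\cO(-\sigma-r_k),
\qquad r_k\ge0,
$$
and let $\cE_{k+1}\subset\cE_k$ be the kernel of the projection onto the second
summand. It is a vector bundle with the same generic fiber as $\cE_k$. We have
exact sequences
\begin{gather*}
0\to\cE_k(d)\xrightarrow{\ \pi\ }\cE_{k+1}(d)\to\overline\cO(\tau-1+r_k)\to0,\\
0\to\cE_{k+1}(d)\to\cE_k(d)\to\overline\cO(\tau-1-r_k)\to0.
\end{gather*}
The induced maps
$$
H^1(\cE_k(d))\to H^1(\cE_{k+1}(d))\to H^1(\cE_k(d))
$$
compose to multiplication by $\pi$. The first is surjective, and the second is
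injective if $\tau\le r_k$. If $\tau>r_k$, then $H^1(\cE_k(d))=0$ by
\eqref{field} and Nakayama's lemma. In both cases
$H^1(\cE_{k+1}(d))\cong\pi H^1(\cE_k(d))$.

It follows that $\pi^{k-1}H^1(\cE(d))\cong H^1(\cE_k(d))$, and \eqref{field}
gives the formula. Its left side is nonincreasing in $k$. Taking $\tau\in\{0,1/2\}$
shows that $r_k$ is nonincreasing as well.

(2) Let $\cE'$ and $r_k'$ belong to $(a+1,b,c)$. The maps on syzygies
$$
(F_1,F_2,F_3)\mapsto(F_1,XF_2,XF_3)\qquad\text{and}\qquad
(F_1,F_2,F_3)\mapsto(XF_1,F_2,F_3)
$$
give inclusions $\cE(-1)\to\cE'$ and $\cE'\to\cE$. Their composites in either
order are multiplication by $X$. Hence their cokernels are supported on the
affine scheme $X=0$, and we obtain surjections
$$
H^1(\cE(i-1))\to H^1(\cE'(i))\to H^1(\cE(i))\qquad\text{for all } i\in\ZZ.
$$
The three values of $\tau$ here are $i-\sigma$, $i-\sigma+1/2$ and $i-\sigma+1$.
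By (1), $r_k$ is the least $\tau\ge0$ for which $\pi^{k-1}$ kills $H^1(\cE(d))$.
Thus $r'_k\le r_k+1/2$ and $r_k\le r'_k+1/2$.
\end{proof}

\section{The cyclotomic factors}

Fix an admissible triple and an integer $m\ge2$. Write
$\alpha=m\alpha_1+\alpha_0$ with $\alpha_1\in\ZZ$ and $0\le\alpha_0<m$, and
similarly for $\beta$ and $\gamma$. Put
$$
\theta=\alpha_0+\beta_0+\gamma_0-m.
$$
The condition on integer parts in the definition of $\rho_m$ says that
$0\le\theta<m$. When it holds,
\begin{equation}\label{rho}
\rho_m=\theta-(\theta-\alpha_0)_+-(\theta-\beta_0)_+-(\theta-\gamma_0)_+.
\end{equation}
Indeed, the right side is the minimum of the eight numbers obtained by
subtracting from $\theta$ some of $\theta-\alpha_0$, $\theta-\beta_0$,
$\theta-\gamma_0$. These eight numbers are
$$
\theta,\quad \alpha_0,\quad \beta_0,\quad \gamma_0,\quad
m-\alpha_0,\quad m-\beta_0,\quad m-\gamma_0,\quad m-\theta,
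$$
and their minimum is $\epsilon_m$.

The first lemma restates MacMahon's formula for plane partitions.

\begin{lemma}\label{det}
If $(a,b,c)$ is admissible and $\tau=0$, then $\Fitt_0(Q_d)=D_0\Lambda$.
\end{lemma}

\begin{proof}
Here $\alpha,\beta,\gamma$ are integers, and $C_{d-c}$ and $C_d$ have bases
$X^{i-1}Y^{\gamma-i}$ and $X^{\beta+j-1}Y^{\alpha+\gamma-j}$ with
$1\le i,j\le\gamma$. The entries of $M_d$ are the elementary symmetric functions
$e_{\alpha+i-j}(1,t,\dots,t^{c-1})$. By the dual Jacobi--Trudi identity and the
hook-content formula, \cite[Corollary 7.16.2, Theorem 7.21.2]{St}, the
determinant is a power of $t$ times
$$
\prod_{i=1}^{\alpha}\prod_{j=1}^{\gamma}\frac{1-t^{\beta+i+j-1}}{1-t^{i+j-1}}.
$$
The factors $1-t$ cancel. For $m\ge2$, let
$S(n)=\sum_{0\le i<n}\lfloor i/m\rfloor$. Counting the exponents divisible by
$m$, we find that $\Phi_m$ occurs with multiplicity
$$
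\mu=S(\alpha+\beta+\gamma)-S(\alpha+\beta)-S(\alpha+\gamma)-S(\beta+\gamma)
+S(\alpha)+S(\beta)+S(\gamma).
$$
Since $S(n+m)=S(n)+n$, the number $\mu$ is unchanged if we replace
$\alpha,\beta,\gamma$ by $\alpha_0,\beta_0,\gamma_0$. For $0\le n\le3m$ we have
$S(n)=(n-m)_++(n-2m)_+$, and so
$$
\mu=\theta_++(\theta-m)_+-(\theta-\alpha_0)_+-(\theta-\beta_0)_+-(\theta-\gamma_0)_+.
$$
This is zero if $\theta<0$ or $\theta\ge m$, and is given by \eqref{rho}
otherwise. In every case $\mu=\rho_m$.
\end{proof}

For the second lemma we use the Frobenius syzygies behind Han's theorem, with a
root of unity taking the place of positive characteristic.

\begin{lemma}\label{divides}
If $(a,b,c)$ is admissible, then $\Fitt_j(Q_d)\subseteq D_j\Lambda$ for all
$j\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\rho_m>0$. We work over the field $K={\mathbb Q}[t]/(\Phi_m)$,
where $f_{ml}=(X^m-(-Y)^m)^l$ for all $l\ge0$. Set
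$$
a_1=\beta_1+\gamma_1+1,\qquad b_1=\alpha_1+\gamma_1+1,\qquad
c_1=\alpha_1+\beta_1+1,\qquad n=\alpha_1+\beta_1+\gamma_1.
$$
Any three binary forms of degrees $a_1,b_1,c_1$ have a nonzero syzygy of degree
$n+1$, because this imposes $n+2$ linear conditions on
$(\alpha_1+1)+(\beta_1+1)+(\gamma_1+1)=n+3$ unknowns. Now $X^{ma_1}$, $Y^{mb_1}$
and $f_{mc_1}$ are forms in $X^m,Y^m$ of these degrees, so they have a nonzero
syzygy of degree $m(n+1)=\sigma-\theta$.

Multiply this syzygy by $X^{(a-ma_1)_+}Y^{(b-mb_1)_+}$, and also by
$f_c/f_{mc_1}$ if $c>mc_1$. The result is a nonzero syzygy on $X^a,Y^b,f_c$. Since
$$
a-ma_1=\theta-\alpha_0,\qquad b-mb_1=\theta-\beta_0,\qquad c-mc_1=\theta-\gamma_0,
$$
its degree is $\sigma-\rho_m$ by \eqref{rho}. Hence over $K$ the bundle $\cE$
splits with $r\ge\rho_m$. By \eqref{h1} and \eqref{field},
$\dim_K(Q_d\otimes K)\ge\rho_m-\tau$.

Over the discrete valuation ring ${\mathbb Q}[t]_{(\Phi_m)}$, the module $Q_d$
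therefore needs at least $\rho_m-\tau$ generators. Consequently every element of
$\Fitt_j(Q_d)$ is divisible by $\Phi_m^{(\rho_m-\tau-j)_+}$. The $\Phi_m$ are
distinct prime elements of the factorial ring $\Lambda$, so the lemma follows.
\end{proof}

\section{The invariant factors}\label{factors}

We now prove \eqref{goal}. Let ${\mathfrak n}$ be a maximal ideal of $\Lambda$.
It contains a prime integer $p$, and $V=\Lambda_{\mathfrak n}/p\Lambda_{\mathfrak n}$
is a discrete valuation ring in which each $\Phi_m$ is nonzero. Let $w_m$ be the
valuation of $\Phi_m$. If $\ell$ is the order of $t$ in the residue field, then
$w_m>0$ only when $m=\ell p^e$ with $e\ge0$. In particular, the integers $m$ with
$w_m>0$ are totally ordered by divisibility.

Given an admissible triple, list the integers $m\ge2$ with $\rho_m>0$ in
decreasing order, writing each one $w_m$ times:
$$
m_1\ge m_2\ge\dots\ge m_n.
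$$
Set $s_k=\rho_{m_k}$ for $k\le n$. For $k>n$, set $s_k=0$ if $\sigma\in\ZZ$, and
$s_k=1/2$ otherwise. If $m$ divides $m'$ then $\epsilon_m\le\epsilon_{m'}$, so
the sequence $s_k$ is nonincreasing. By construction, the valuation of $D_0$ is
$\sum_k(s_k-\tau)_+$.

\begin{lemma}\label{walk}
Let $(a,b,c)$ be admissible and let $k\ge1$. For a suitable choice of sign, the
triple $(a\pm2s_k,b,c)$ is admissible, and its invariants satisfy
$\sigma'\in\ZZ$ and $s'_k=0$.
\end{lemma}

\begin{proof}
We may assume that $s_k>0$. Changing $a$ by $2s_k$ moves each of
$\alpha,\beta,\gamma,\sigma$ by a distance $s_k$. If $k\le n$, choose the sign so
that one of them lands on a multiple of $m_k$; this is possible since
$s_k=\epsilon_{m_k}$. If $k>n$, then $s_k=1/2$ and we take either sign. In both
cases the four numbers lie in $s_k+\ZZ$ and are at least $s_k$, so their new
values are nonnegative integers.

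Suppose that $m$ occurs in the list of the new triple, so that $\epsilon'_m>0$.
If $k\le n$, then $m$ cannot divide $m_k$. It is therefore a proper multiple of
$m_k$, and $\epsilon_m\ge s_k$. If $k>n$, then $\epsilon_m\ge1/2=s_k$ as well.

Since $\epsilon_m\ge s_k$ and $\epsilon'_m>0$, none of the four numbers meets
$m\ZZ$ as it moves. Their integer parts after division by $m$ are unchanged, and
so $\rho_m>0$. The new list is thus a sublist of the first $k-1$ terms of the old
one, and $s'_k=0$.
\end{proof}

\begin{lemma}\label{equal}
For every admissible triple, the sequence $r_k$ of Lemma \ref{langton} equals
$s_k$.
\end{lemma}

\begin{proof}
By \eqref{h1} and Lemma \ref{langton}\,(1), the valuation of
$\Fitt_0(Q_d)V$, which is the length of $Q_d\otimes V$, equals
$\sum_j(r_j-\tau)_+$. Hence Lemma \ref{divides} gives
\begin{equation}\label{sum}
\sum_{j\ge1}(r_j-\tau)_+\ \ge\ \sum_{j\ge1}(s_j-\tau)_+
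\qquad\text{for all } 0\le\tau\in\sigma+\ZZ,
\end{equation}
and Lemma \ref{det} gives equality when $\tau=0$.

We use induction on $k$, assuming that $r_j=s_j$ for all $j<k$ and all admissible
triples. Consider the triple $(a\pm2s_k,b,c)$ of Lemma \ref{walk}. For it,
$$
\sum_{j\ge1}r'_j=\sum_{j\ge1}s'_j=\sum_{j<k}s'_j=\sum_{j<k}r'_j,
$$
so $r'_k=0$. Applying Lemma \ref{langton}\,(2) a total of $2s_k$ times, we get
$r_k\le s_k$.

For the reverse inequality, take $\tau=r_k$ in \eqref{sum}. The terms with $j<k$
are the same on both sides, and the remaining terms on the left are zero. Hence
$(s_k-r_k)_+=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fitting}]
By Lemmas \ref{langton} and \ref{equal}, the module $Q_d\otimes V$ has finite
length, and has exactly $(s_k-\tau)_+$ cyclic summands of length at least $k$.
Its $j$\,th largest cyclic summand therefore has length
$$
\#\{k:\ s_k\ge\tau+j\}=\sum_{m\ge2,\ \rho_m\ge\tau+j}w_m,
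$$
which is the valuation of $P_j$. It follows that $\Fitt_j(Q_d)V=D_jV$.

By Lemma \ref{divides} we may write $\Fitt_j(Q_d)=D_jJ$ for an ideal $J$ of
$\Lambda$. Since $D_j$ is nonzero in $V$, we have $JV=V$, so $J$ is not contained
in ${\mathfrak n}$. As ${\mathfrak n}$ was arbitrary, $J=\Lambda$. This proves
\eqref{goal}, and with it Theorems \ref{fitting} and \ref{main}.
\end{proof}

\begin{remark}
The computation of Section \ref{grading} also identifies the direct sum of the
rings $Q$, over all $a,b\ge1$, with
$$
H^2_{(x,y)}\big(\Lambda[u,v,x,y]/(f_c(ux,vy))\big).
$$
For $c=2$, and with coefficients in a field $K$, this ring is Katzman's
hypersurface \cite{Ka} with one parameter set to $1$ and the other inverted.
Theorem \ref{fitting} describes its local cohomology as a $K[t,t^{-1}]$-module,
so the torsion in the examples of Singh and Katzman is governed by one formula.

The Fitting ideals in Theorem \ref{fitting} are those predicted by Kuperberg's
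conjecture. We have not shown that $M_d$ can be diagonalized over $\Lambda$
itself, which is the full strength of that conjecture for boxed plane
partitions.
\end{remark}

\section{Quadrics in more variables}\label{more}

For $n\ge3$, let
$$
R_n=\ZZ[u_1,\dots,u_n,x_1,\dots,x_n]/(u_1x_1+\dots+u_nx_n).
$$
We do not have a formula for the invariant factors of
$H^n_{(x_1,\dots,x_n)}(R_n)$ when $n\ge4$. The exponent of its torsion can,
however, be found for every $n$, by the standard comparison of divided and
symmetric powers. Let $L$ be the least common multiple of the multinomial
coefficients
$$
\frac{d!}{j_1!\cdots j_{n-1}!},\qquad j_1+\dots+j_{n-1}=d.
$$

\begin{theorem}\label{exponent}
For $d\ge1$, the torsion subgroup of the part of $H^n_{(x_1,\dots,x_n)}(R_n)$
having degree $d$ in $u_1,\dots,u_n$ has exponent exactly $L$.
\end{theorem}

\begin{proof}
As in Section \ref{grading}, the multi-graded components are the groups
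$$
\big[\ZZ[X_1,\dots,X_{n-1}]/(X_1^{a_1},\dots,X_{n-1}^{a_{n-1}},
(X_1+\dots+X_{n-1})^{a_n})\big]_d.
$$
If $a_i=j_i+1$ for $i<n$ and $a_n=d$, this group is cyclic of order
$d!/(j_1!\cdots j_{n-1}!)$. It remains to show that $L$ kills the torsion.

On $\PP^{n-1}_\ZZ$, let $\cQ$ be the cokernel of the map $\cO(-1)\to\cO^n$ given
by $x_1,\dots,x_n$. It is a vector bundle of rank $n-1$. By right exactness of
$H^{n-1}$, the part of $H^n_{(x_1,\dots,x_n)}(R_n)$ of degree $d$ in the $u_i$
and degree $-e$ in the $x_i$ is
$$
G_e=H^{n-1}\big((\Sym^d\cQ)(-e)\big).
$$
Let $\Gamma^d\cQ\subset\cQ^{\otimes d}$ be the bundle of symmetric tensors. In
local bases, the natural map $\Gamma^d\cQ\to\Sym^d\cQ$ is diagonal, and its
entries are the multinomial coefficients above. Hence multiplication by $L$ on
$G_e$ factors through
$$
G'_e=H^{n-1}\big((\Gamma^d\cQ)(-e)\big).
$$

The Serre dual of $(\Gamma^d\cQ)(-e)$ is $(\Sym^d\cQ^\vee)(e-n)$. Its cohomology
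is that of the line bundle of weight $(e-n,d,0,\dots,0)$ on the full flag scheme.
If $e-n\ge d$, this weight is dominant, and the higher cohomology is zero by
Kempf's vanishing theorem, \cite[II.4.5]{Ja}. If $e-n=d-1$, the line bundle has
degree $-1$ on the fibers of a $\PP^1$-bundle, and all of its cohomology is zero.
Both statements hold over every field, and hence over $\ZZ$. By duality, $G'_e$
is free for $e\ge d+n$ and is zero for $e=d+n-1$.

Thus $L$ kills the torsion in $G_e$ for $e\ge d+n$, and kills all of $G_{d+n-1}$.
Multiplication by $x_1$ is surjective on $H^n_{(x_1,\dots,x_n)}(R_n)$, so the
remaining groups $G_e$ are quotients of $G_{d+n-1}$.
\end{proof}

For the hypersurface $R=R_3$, the exponent in degree $d$ is the least common
multiple of $\binom d0,\binom d1,\dots,\binom dd$. For $n>d$ it is $d!$.

\end{document}
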